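\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\X}{\mathsf X}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\mathrm e}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
  {\Large Simple Paths and Long-Run Pricing:\\[3pt]
  A Short Proof of the Crossover Theorem}

  \bigskip
  Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\sc abstract}: A crisis that is almost never entered can still govern
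the prices of distant payoffs. \citet{LS} locate the maturity at which it begins
to do so in a finite-state economy with nearly reducible dynamics. We give a
short proof of their crossover theorem, under the original hypotheses and with
all of the original conclusions. The proof uses a classical cofactor identity
that writes each entry of the resolvent as a finite sum over paths with no
repeated state. Deleting a state from a class lowers its spectral bound, so every
path through the dominant class carries a positive coefficient. Since the
dominant projection has rank one, paths that avoid this class need never be
considered. The same identity yields the asymptotics of prices along a pricing
corridor, as well as a finite formula for the constant in the crossover maturity.

\smallskip
\noindent{\sc keywords}: Long-run asset pricing; Rare transitions; Pricing
corridors; Crossover maturities; Metzler matrices; Cofactor expansions.

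\section{Introduction}

Setting a small probability of disaster to zero changes short-dated prices very
little. It can change long-dated prices a great deal, because discounting during
a disaster may be weak enough to offset the rarity of getting there. A modeler
who omits a rare transition therefore needs to know the range of maturities over
which the omission is harmless.

\citet{LS}, henceforth LS, determine this range in a finite-state version of the
semigroup framework of \citet{HS}. Without rare transitions, the price of a claim
grows at the highest rate among the classes of states that connect the initial
state to the payoff. Transitions of strength $\epsilon$ can bring in a class
whose rate is higher by some $\Delta>0$. That class enters the price with a
loading asymptotic to $a\epsilon^d$, where $a>0$ and $d$ is a shortest-path
distance, and it takes over near the maturity $(d/\Delta)\log(1/\epsilon)$. The
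precise statement is their crossover theorem (LS, Theorem~7.6).

Most of the work lies in the loading. LS first determine the supports of the
limiting eigenvectors by induction over classes and prove convergence of the
perturbed eigenvectors on the dominant class. They then split the remaining
generator into rare and non-rare parts, expand its resolvent in an infinite
Neumann series, index the terms by tuples of classes, and estimate a tail. A
separate block expansion gives the price at the reducible limit, and contour
estimates control the remainder. We know of no other proof of the theorem. This
raises the question of whether the shortest paths in the answer can be read
directly from a finite formula.

Two bodies of work bear on this question. The first concerns a fixed reducible
matrix. \citet{Rothblum} and \citet{FS} relate Jordan blocks and polynomial
growth to chains of classes, and \citet{BT} obtain the corresponding pole orders
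for given initial and terminal vectors.%
\footnote{See \citet{CV} for polynomial corrections in general state spaces.}
The second concerns matrices whose entries scale as powers of a small parameter.
Shortest-path exponents for eigenvectors are familiar from the max-plus analysis
of \citet{ABG98,ABG06} and \citet{Iwao}, which finds leading coefficients by
solving a rescaled spectral problem. For Markov chains, \citet{FW} and
\citet{Young} instead write the stationary law as a finite sum of positive terms,
indexed by trees, and retain the terms of lowest order.

This paper follows the last of these strategies. A pricing generator need not
have zero row sums, so we replace trees by paths and use the cofactor expansion
found in \citet{MODW}.%
\footnote{The expansion is classical, and so is its combination with
Perron--Frobenius theory. For a recent use in spectral graph theory, see
\citet{HHL}.}
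Two observations make it effective. First, the coefficient of a path through the
dominant class has a strictly positive limit, because the path removes a state
from that class. Second, the dominant projection has rank one, so it is
determined by the row and the column of one state in that class. Every path that
contributes to this row or column passes through the dominant class. The loading
then follows by taking a limit in a finite sum.

The argument needs no eigenvector, no induction over classes, and no Neumann
series. The same expansion gives the price at the reducible limit, and the
semigroup law bounds the remainder. We use none of the lemmas of LS. The only
outside inputs are the three textbook facts in Appendix~\ref{app:prelim}. The
theorems themselves are due to LS, as is the closing computation that equates two
exponentials. Our contribution is the proof and the path formulas
\eqref{eq:c} and \eqref{eq:a} for the leading constants.

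Section~\ref{sec:env} sets out the environment and the path expansion.
Section~\ref{sec:corridor} applies the expansion at the reducible limit, and
Section~\ref{sec:rare} applies it to rare transitions. Proofs are in
Appendix~\ref{app:proofs}.

\section{Environment and Path Expansion}\label{sec:env}

This section fixes notation and states three short lemmas on paths. They are the
only auxiliary results that we need.

\subsection{Prices and communicating classes}

Let $\X$ be a finite set of states. The \emph{pricing generator} $L$ is a Metzler
matrix indexed by $\X$, meaning that $L_{xy}\geq0$ for $x\neq y$. In state $x$,
the price of a payoff $g\geq0$ due at maturity $t$ is
\[
  q_t(x,g):=(\e^{tL}g)(x).
\]
LS derive this representation from assumptions on discounting and cash-flow
growth. We allow $L$ to be any Metzler matrix, so every economy in their paper is
covered.

For a square matrix $A$, write $\sigma(A)$ for its spectrum, $s(A)$ for the
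largest real part of an eigenvalue, and $P_\mu(A)$ for the spectral projection at
$\mu$. The submatrix with rows in $S$ and columns in $S'$ is $A(S,S')$. Norms are
supremum norms and the operator norms they induce.

There is an \emph{edge} from $x$ to $y\neq x$ when $L_{xy}>0$. We write
$x\leadsto y$ when $x=y$ or a succession of edges leads from $x$ to $y$. The
\emph{classes} are the equivalence classes of mutual accessibility, and
$\leadsto$ partially orders them. A \emph{chain} is a set of pairwise comparable
classes. The \emph{rate} of a class $\C$ is $\lambda_\C:=s(L(\C,\C))$. In a
suitable order of the classes, $L$ is block triangular with irreducible diagonal
blocks $L(\C,\C)$. In particular, $\lambda^*:=s(L)=\max_\C\lambda_\C$.

\subsection{Paths and their coefficients}

A \emph{path} is any sequence $\gamma=(x_0,\ldots,x_p)$ of distinct states, with
$p\geq0$. We use the same letter for its set of states. Let $\D(x,y)$ be the
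finite set of paths from $x$ to $y$. For a matrix $A$ indexed by $\X$ and a set
$S\subseteq\X$, put
\[
  A_\gamma:=\prod_{i=1}^pA_{x_{i-1}x_i},
  \qquad
  \chi_S(z;A):=\det\bigl(zI-A(S,S)\bigr).
\]
Empty products and empty determinants equal one. We write $\chi_S(z)$ for
$\chi_S(z;L)$.

\begin{lemma}[Cofactor expansion; see \citealp{MODW}]\label{lem:path}
  For every matrix $A$, scalar $z$, and states $x,y$,
  \begin{equation}\label{eq:path}
    \adj(zI-A)_{xy}
    =\sum_{\gamma\in\D(x,y)}A_\gamma\,\chi_{\X\setminus\gamma}(z;A).
  \end{equation}
\end{lemma}

Dividing \eqref{eq:path} by $\chi_\X(z;A)$ gives the resolvent. The next lemma
gives the sign and the pole order of each resulting term when $A=L$.

\begin{lemma}[Positive path coefficients]\label{lem:sign}
  Suppose that every class met by a path $\gamma$ has rate at most $\lambda$, and
  that exactly $k\geq0$ of these classes have rate $\lambda$. Then
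  \begin{equation}\label{eq:m}
    m_\gamma(\lambda):=\lim_{z\to\lambda}\,(z-\lambda)^k\,
    \frac{\chi_{\X\setminus\gamma}(z)}{\chi_\X(z)}
  \end{equation}
  exists and is strictly positive.
\end{lemma}

The last lemma turns a route through classes into a path through states.

\begin{lemma}[Lifting]\label{lem:lift}
  Let $A$ be a Metzler matrix whose off-diagonal entries agree with those of $L$
  within each class. Let $\C_0,\ldots,\C_p$ be distinct classes with
  $A(\C_{i-1},\C_i)\neq0$ for $1\leq i\leq p$. For all $x\in\C_0$ and
  $y\in\C_p$, some $\gamma\in\D(x,y)$ with $A_\gamma>0$ runs through
  $\C_0,\ldots,\C_p$ in order and changes class exactly $p$ times.
\end{lemma}

\section{Pricing Corridors and Long-Maturity Asymptotics}\label{sec:corridor}

Fix a state $x$ and a payoff $g\geq0$. The \emph{pricing corridor} $\K$ is the
set of classes $\C$ such that $x\leadsto\C\leadsto y$ for some $y$ with $g(y)>0$.
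When $\K\neq\varnothing$, let $L_\K$ and $g_\K$ be the restrictions of $L$ and
$g$ to the states in these classes, and put
$\lambda_\K:=\max_{\C\in\K}\lambda_\C=s(L_\K)$. A class in $\K$ is
\emph{critical} if its rate is $\lambda_\K$. Let $\nu$ be the largest number of
critical classes in a chain.

\begin{theorem}[LS, Proposition~5.1 and Theorem~5.2]\label{thm:corridor}
  If $\K=\varnothing$, then $q_t(x,g)=0$ for all $t\geq0$. Otherwise
  $q_t(x,g)=(\e^{tL_\K}g_\K)(x)$ for all $t\geq0$, this price is positive for
  $t>0$, and
  \begin{equation}\label{eq:corridor}
    \lim_{t\to\infty}t^{1-\nu}\e^{-\lambda_\K t}q_t(x,g)
    =\frac{\bigl((L_\K-\lambda_\K I)^{\nu-1}
      P_{\lambda_\K}(L_\K)\,g_\K\bigr)(x)}{(\nu-1)!}
    =:c_x(g)>0.
  \end{equation}
  Hence the yield $-t^{-1}\log q_t(x,g)$ equals
  $-\lambda_\K-(\nu-1)t^{-1}\log t-t^{-1}\log c_x(g)+o(t^{-1})$.
\end{theorem}

The proof also shows that
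\begin{equation}\label{eq:c}
  c_x(g)=\frac1{(\nu-1)!}\sum_{y}\sum_{\gamma}
  L_\gamma\,g(y)\,m_\gamma(\lambda_\K),
\end{equation}
where $\gamma$ ranges over the paths in $\D(x,y)$ that satisfy $L_\gamma g(y)>0$
and meet $\nu$ critical classes.

Taking $g$ to be the indicator of one state recovers the semigroup limits in
Theorems~4.1 and~4.2 of LS. Let $\nu^*$ be the largest number of classes of rate
$\lambda^*$ in a chain. By \eqref{eq:corridor},
$t^{1-\nu^*}\e^{-\lambda^*t}\e^{tL}$ converges to a nonzero nonnegative matrix,
so the largest Jordan block at $\lambda^*$ has size $\nu^*$. If only one class
$\C^*$ has rate $\lambda^*$, the limit is $P_{\lambda^*}(L)$, and its $(x,y)$
entry is positive exactly when $x\leadsto\C^*\leadsto y$.

\section{Rare Transitions and the Crossover Theorem}\label{sec:rare}

We now perturb the generator. Classes, rates, and corridors continue to refer to
the limit $L=L(0)$.

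\subsection{Shortest paths and the dominant loading}

\begin{assumption}[Rare edges and unique dominance]\label{ass:edge}
  The matrices $L(\epsilon)$ are Metzler, are irreducible for small $\epsilon>0$,
  and converge to $L$ as $\epsilon\downarrow0$. Exactly one class $\C^*$ has rate
  $\lambda^*$. For distinct classes $\C,\C'$, either the block
  $L(\epsilon)(\C,\C')$ vanishes identically, in which case $w_{\C\C'}:=\infty$,
  or there is $w_{\C\C'}\in[0,\infty)$ such that
  $\epsilon^{-w_{\C\C'}}L(\epsilon)(\C,\C')$ has a nonzero finite limit.
\end{assumption}

These conditions follow from Assumption~7.1 of LS and their unique-dominance
condition, since their errors of order $\eta(\epsilon)$ tend to zero.

Give the step from $\C$ to $\C'$ the weight $w_{\C\C'}$, and set $w_{\C\C}:=0$.
Let $d_{\C\C'}$ be the least total weight of a sequence of steps from $\C$ to
$\C'$. It is finite by irreducibility, and it is zero exactly when
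$\C\leadsto\C'$. For $x\in\C$ and $y\in\C'$, write $w_{xy}:=w_{\C\C'}$ and
$d_{xy}:=d_{\C\C'}$. Define
\[
  J_{xy}:=\lim_{\epsilon\downarrow0}\epsilon^{-w_{xy}}L(\epsilon)_{xy}
  \quad(x\neq y),
  \qquad
  W(\gamma):=\sum_{i=1}^pw_{x_{i-1}x_i},
\]
with $J_{xy}:=0$ if $x=y$ or $w_{xy}=\infty$. Then $J\geq0$, and $J$ agrees with
$L$ off the diagonal within each class.

Fix one state $o\in\C^*$. Every path that starts or ends at $o$ satisfies the
hypothesis of Lemma~\ref{lem:sign} with $\lambda=\lambda^*$ and $k=1$. We may
therefore define
\begin{equation}\label{eq:h}
  h_{xy}:=\sum_{\gamma\in\D(x,y):\ W(\gamma)=d_{xy}}
  J_\gamma\,m_\gamma(\lambda^*)
  \qquad\text{whenever }o\in\{x,y\}.
\end{equation}
Let $\lambda^*(\epsilon):=s(L(\epsilon))$, and let $P_*(\epsilon)$ be the
spectral projection of $L(\epsilon)$ at this eigenvalue.

\begin{theorem}[LS, Theorem~7.2]\label{thm:loading}
  Under Assumption~\ref{ass:edge}, as $\epsilon\downarrow0$ we have
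  $\lambda^*(\epsilon)\to\lambda^*$ and, for all states $x,y$,
  \begin{equation}\label{eq:loading}
    \epsilon^{-(d_{xo}+d_{oy})}P_*(\epsilon)_{xy}
    \to\bar P_{xy}:=\frac{h_{xo}\,h_{oy}}{h_{oo}}>0.
  \end{equation}
  The long-run pricing mass $\sum_{x\in\C}P_*(\epsilon)_{xx}$ of a class $\C$ is
  asymptotic to $\epsilon^{d_{\C\C^*}+d_{\C^*\C}}\sum_{x\in\C}\bar P_{xx}$. It
  tends to one if $\C=\C^*$ and to zero otherwise.
\end{theorem}

Now fix a state $x$ and a nonzero payoff $g\geq0$, and put
\[
  a_*(\epsilon):=(P_*(\epsilon)g)(x),
  \qquad
  d:=d_{xo}+\min_{y:\,g(y)>0}d_{oy}.
\]
Multiplying $P_*(\epsilon)_{xy}$ by $g(y)$, summing over $y$, and using
\eqref{eq:loading} gives
\begin{equation}\label{eq:a}
  a_*(\epsilon)=a\,\epsilon^d(1+o(1)),
  \qquad
  a:=\frac{h_{xo}}{h_{oo}}\sum_{y:\ d_{xo}+d_{oy}=d}h_{oy}\,g(y)>0.
\end{equation}
Thus $a$ is computed from the least rare paths into and out of $o$ and from
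principal minors of $\lambda^*I-L$.

\subsection{The crossover maturity}

In this subsection, Assumption~\ref{ass:edge} holds, $\K\neq\varnothing$, and
$d>0$. The last condition says that $\C^*$ lies outside the corridor. Write
$q_t(\epsilon):=(\e^{tL(\epsilon)}g)(x)$ and $r(\epsilon):=\|L(\epsilon)-L\|$.

Let $s_\circ$ be the largest real part in $\sigma(L)\setminus\{\lambda^*\}$, and
let $\Sigma_\circ$ be the set of eigenvalues with that real part. Let
$P_\circ(\epsilon)$ be the spectral projection of $L(\epsilon)$ for the
eigenvalues that approach $\Sigma_\circ$, and put
$b_t(\epsilon):=(\e^{tL(\epsilon)}P_\circ(\epsilon)g)(x)$.

\begin{theorem}[LS, Theorem~7.3]\label{thm:uniform}
  There are $\epsilon_0,M,\delta>0$ such that, for all
  $\epsilon\in(0,\epsilon_0]$ and $t\geq0$,
  \begin{equation}\label{eq:uniform}
    q_t(\epsilon)=a_*(\epsilon)\e^{\lambda^*(\epsilon)t}+b_t(\epsilon)
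    +R_{\epsilon,t},
    \qquad |R_{\epsilon,t}|\leq M\e^{(s_\circ-\delta)t}.
  \end{equation}
  Here $a_*(\epsilon)$ satisfies \eqref{eq:a},
  $\lambda^*(\epsilon)=\lambda^*+O(r(\epsilon))$, and
  $b_t(\epsilon)=b_t(0)+O(r(\epsilon))$ uniformly for bounded $t$. The limiting
  term is the finite sum
  \begin{equation}\label{eq:b}
    b_t(0)=\sum_{\mu\in\Sigma_\circ}\sum_{j\geq0}\frac{t^j\e^{\mu t}}{j!}
    \bigl((L-\mu I)^jP_\mu(L)g\bigr)(x),
  \end{equation}
  and it vanishes identically if $\lambda_\K<s_\circ$.
\end{theorem}

\begin{corollary}[LS, Corollary~7.4]\label{cor:limits}
  The yield $y_t(\epsilon):=-t^{-1}\log q_t(\epsilon)$ satisfies
  \[
    \lim_{\epsilon\downarrow0}\lim_{t\to\infty}y_t(\epsilon)=-\lambda^*,
    \qquad
    \lim_{t\to\infty}\lim_{\epsilon\downarrow0}y_t(\epsilon)=-\lambda_\K.
  \]
\end{corollary}

The middle term of \eqref{eq:uniform} is a single exponential under the
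following condition, which is Assumption~7.5 of LS.

\begin{assumption}[Spectral separation]\label{ass:sep}
  We have $\Sigma_\circ=\{\lambda_\K\}$, and $\lambda_\K$ is an algebraically
  simple eigenvalue of $L$.
\end{assumption}

Let $\lambda_\circ(\epsilon)$ be the eigenvalue of $L(\epsilon)$ that approaches
$\lambda_\K$. Set $b_\circ(\epsilon):=(P_\circ(\epsilon)g)(x)$,
$\Delta(\epsilon):=\lambda^*(\epsilon)-\lambda_\circ(\epsilon)$, and
$\Delta:=\lambda^*-\lambda_\K>0$.

\begin{theorem}[Crossover; LS, Theorem~7.6]\label{thm:crossover}
  Let Assumptions~\ref{ass:edge} and~\ref{ass:sep} hold, with
  $\K\neq\varnothing$ and $d>0$. Then $b_\circ(0)=c_x(g)>0$. Moreover:
  \begin{enumerate}
    \item There are $\epsilon_0,M,\delta>0$ such that, for all
      $\epsilon\in(0,\epsilon_0]$ and $t\geq0$,
      \begin{equation}\label{eq:two}
        q_t(\epsilon)=a_*(\epsilon)\e^{\lambda^*(\epsilon)t}
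        +b_\circ(\epsilon)\e^{\lambda_\circ(\epsilon)t}+R_{\epsilon,t},
        \qquad |R_{\epsilon,t}|\leq M\e^{(\lambda_\K-\delta)t}.
      \end{equation}
    \item For small $\epsilon>0$, the first two terms on the right agree at
      exactly one maturity $t^c_\epsilon$. This maturity is positive, and, with
      $a$ as in \eqref{eq:a},
      \begin{equation}\label{eq:tc}
        t^c_\epsilon
        =\frac{\log[b_\circ(\epsilon)/a_*(\epsilon)]}{\Delta(\epsilon)}
        =\frac{d\log(1/\epsilon)+\log[b_\circ(0)/a]}{\Delta(\epsilon)}+o(1).
      \end{equation}
    \item Uniformly for $u$ in compact subsets of $\mathbb R$, as
      $\epsilon\downarrow0$,
      \[
        \frac{a_*(\epsilon)\,\e^{\lambda^*(\epsilon)(t^c_\epsilon+u)}}
        {q_{t^c_\epsilon+u}(\epsilon)}
        \to\frac{\e^{\Delta u}}{1+\e^{\Delta u}}.
      \]
  \end{enumerate}
  In particular, $t^c_\epsilon\sim(d/\Delta)\log(1/\epsilon)$. If
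  $r(\epsilon)\log(1/\epsilon)\to0$, then $\Delta$ may replace $\Delta(\epsilon)$
  in the last expression of \eqref{eq:tc}.
\end{theorem}

\subsection{A two-state illustration}

Consider a normal state $N$ and a disaster state $D$, with
\[
  L(\epsilon)=\begin{pmatrix}
    \lambda_N-\epsilon\ell & \epsilon\ell\theta_1\\
    \kappa\theta_2 & \lambda_D
  \end{pmatrix},
  \qquad \Delta=\lambda_D-\lambda_N>0.
\]
The intensities of entry and recovery are $\epsilon\ell$ and $\kappa$, and
$\theta_1,\theta_2>0$ are the associated jumps in growth-adjusted discounting.
Take $o=D$. Each sum in \eqref{eq:h} has one term, and
\[
  h_{DD}=1,\qquad h_{ND}=\ell\theta_1/\Delta,\qquad
  h_{DN}=\kappa\theta_2/\Delta.
\]
For $x=N$ and $g\equiv1$, we obtain $d=1$, $b_\circ(0)=1$, and
$a=(\ell\theta_1/\Delta)(1+\kappa\theta_2/\Delta)$. This agrees with the constant
that LS compute in their Section~7.3 by diagonalizing the matrix.

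\section{Conclusion}

The polynomial order of a price at the reducible limit and the order in
$\epsilon$ of its dominant loading come from the same finite sum over paths. In
the first case, the leading paths are those that meet the most critical classes.
In the second, they are the least rare paths into and out of one dominant state.
In both cases the leading terms are nonnegative and at least one is positive, so
there is no cancellation to control. The crossover theorem then reduces to a
comparison of two exponentials.

\bigskip
\begin{center}\textsc{\large Appendix}\end{center}
\appendix

\section{Matrix Preliminaries}\label{app:prelim}

We use three standard facts. For the first, apply Perron--Frobenius theory
\citep[Chapter~2]{BP} to $A+cI$ with $c$ large. For the other two, see
\citet[Chapters~I and~II]{Kato}.

\begin{enumerate}[label={\upshape(F\arabic*)}]
  \item If $A$ is Metzler, then $s(A)$ is an eigenvalue and every other
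    eigenvalue has smaller real part. If $A$ is also irreducible, then $s(A)$ is
    algebraically simple and exceeds the spectral bound of every nonempty proper
    principal submatrix.

  \item For any square matrix $A$, the Jordan form gives the finite sums
    \[
      \e^{tA}=\sum_{\mu,j}\frac{t^j\e^{\mu t}}{j!}(A-\mu I)^jP_\mu(A),
      \qquad
      (zI-A)^{-1}=\sum_{\mu,j}\frac{(A-\mu I)^jP_\mu(A)}{(z-\mu)^{j+1}},
    \]
    over $\mu\in\sigma(A)$ and $j\geq0$. The functions $t^j\e^{\mu t}$ are
    linearly independent. If $\mu$ is algebraically simple, then $P_\mu(A)$ has
    rank one. Being the residue of the resolvent, it then equals
    $\adj(\mu I-A)/\chi'_\X(\mu;A)$.

  \item Center small disjoint circles at the distinct eigenvalues of $L$. For $A$
    near $L$, all eigenvalues of $A$ lie inside these circles, and the projection
    for those inside a given circle is
    $P=(2\pi\mathrm i)^{-1}\oint(zI-A)^{-1}\,\mathrm dz$. By Cramer's rule, $P$
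    is a smooth function of $A$, so its rank $\tr P$ is constant. If the center
    is a simple eigenvalue of $L$, the circle contains a single simple eigenvalue
    $\tr(AP)$ of $A$. This eigenvalue is smooth in $A$, and it is real when $A$
    and the center are real.
\end{enumerate}

\section{Proofs}\label{app:proofs}

\subsection{The path expansion}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
  Put $B=zI-A$. The cofactor $\adj(B)_{xy}$ is the sum of
  $\sgn(\pi)\prod_{v\neq y}B_{v\pi(v)}$ over the permutations $\pi$ with
  $\pi(y)=x$. Such a permutation consists of a cycle
  $x=x_0\mapsto\cdots\mapsto x_p=y\mapsto x$, which is a path $\gamma\in\D(x,y)$,
  and an arbitrary permutation of $\X\setminus\gamma$. The cycle contributes the
  sign $(-1)^p$ and the product $B_\gamma=(-1)^pA_\gamma$. Summing over the
  permutations of $\X\setminus\gamma$ gives $\chi_{\X\setminus\gamma}(z;A)$.
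\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
  Principal submatrices of $L$ inherit its block triangular form, so
  \[
    \frac{\chi_{\X\setminus\gamma}(z)}{\chi_\X(z)}
    =\prod_{\C:\ \C\cap\gamma\neq\varnothing}
    \frac{\chi_{\C\setminus\gamma}(z)}{\chi_\C(z)}.
  \]
  A monic real polynomial with no zero in $[\lambda,\infty)$ is positive at
  $\lambda$. By (F1), this applies to each numerator, since $\C\setminus\gamma$
  is a proper subset of $\C$. It also applies to $\chi_\C(z)$ when
  $\lambda_\C<\lambda$, and to $\chi_\C(z)/(z-\lambda)$ when
  $\lambda_\C=\lambda$. The last case occurs $k$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
  Choose a positive entry in each block $A(\C_{i-1},\C_i)$. Together with $x$ and
  $y$, these choices fix an entry state and an exit state in each $\C_i$. Join
  the two by a path along edges inside $\C_i$. The pieces lie in different
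  classes, so their concatenation repeats no state.
\end{proof}

\subsection{Corridor asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:corridor}]
  Choose $c$ with $B:=L+cI\geq0$. With $x_0=x$,
  \[
    q_t(x,g)=\e^{-ct}\sum_{n\geq0}\frac{t^n}{n!}
    \sum_{x_1,\ldots,x_n}B_{x_0x_1}\cdots B_{x_{n-1}x_n}\,g(x_n).
  \]
  The products are nonnegative. A positive product involves only states in the
  corridor, and one exists exactly when $\K\neq\varnothing$. This proves the
  assertions that precede \eqref{eq:corridor}.

  Let $\K\neq\varnothing$. Comparing the expansions (F2) of $(\e^{tL}g)(x)$ and
  $(\e^{tL_\K}g_\K)(x)$ gives
  \begin{equation}\label{eq:coef}
    c_{\mu,j}:=\bigl((L-\mu I)^jP_\mu(L)g\bigr)(x)
    =\bigl((L_\K-\mu I)^jP_\mu(L_\K)g_\K\bigr)(x),
  \end{equation}
  where the right side is zero if $\mu\notin\sigma(L_\K)$. By (F2) and
  Lemma~\ref{lem:path}, the quantity $((zI-L)^{-1}g)(x)$ has two expressions:
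  \begin{equation}\label{eq:both}
    \sum_{\mu,j}\frac{c_{\mu,j}}{(z-\mu)^{j+1}}
    =\sum_y\sum_{\gamma\in\D(x,y)}L_\gamma\,g(y)\,
    \frac{\chi_{\X\setminus\gamma}(z)}{\chi_\X(z)}.
  \end{equation}
  A path with $L_\gamma g(y)>0$ stays in the corridor, and the classes it meets
  form a chain. It therefore meets at most $\nu$ critical classes. Some such path
  meets exactly $\nu$: follow edges between classes from $x$, through a chain of
  $\nu$ critical classes, to a state where $g$ is positive, and apply
  Lemma~\ref{lem:lift} with $A=L$. The classes on this route are distinct because
  $\leadsto$ is a partial order.

  Multiply \eqref{eq:both} by $(z-\lambda_\K)^\nu$ and let $z\to\lambda_\K$. By
  Lemma~\ref{lem:sign}, the right side tends to the double sum in \eqref{eq:c},
  which is positive. Hence $c_{\lambda_\K,j}=0$ for $j\geq\nu$, and
  $c_{\lambda_\K,\nu-1}$ equals that sum. By (F1), every other eigenvalue of
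  $L_\K$ has real part below $\lambda_\K$. The expansion
  $q_t(x,g)=\sum_{\mu,j}c_{\mu,j}t^j\e^{\mu t}/j!$ now gives \eqref{eq:corridor}
  and \eqref{eq:c}. Taking logarithms gives the yield.
\end{proof}

\subsection{The dominant loading}

\begin{proof}[Proof of Theorem~\ref{thm:loading}]
  By (F1) and unique dominance, $\lambda^*$ is a simple eigenvalue of $L$. By
  (F3), $\lambda^*(\epsilon)$ is simple for small $\epsilon$ and tends to
  $\lambda^*$. Then (F2) and Lemma~\ref{lem:path} give
  \begin{equation}\label{eq:key}
    P_*(\epsilon)_{xy}=\sum_{\gamma\in\D(x,y)}L(\epsilon)_\gamma\,
    \frac{\chi_{\X\setminus\gamma}(\lambda^*(\epsilon);L(\epsilon))}
    {\chi'_\X(\lambda^*(\epsilon);L(\epsilon))}.
  \end{equation}

  Suppose first that $o\in\{x,y\}$, so that every path in \eqref{eq:key} meets
  $\C^*$. By continuity and Lemma~\ref{lem:sign} with $k=1$, each ratio in
  \eqref{eq:key} tends to
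  \[
    \chi_{\X\setminus\gamma}(\lambda^*)/\chi'_\X(\lambda^*)
    =m_\gamma(\lambda^*)>0.
  \]
  Each product $L(\epsilon)_\gamma$ equals $\epsilon^{W(\gamma)}(J_\gamma+o(1))$,
  or zero if $W(\gamma)=\infty$. The class changes along $\gamma$ form a sequence
  of steps of total weight $W(\gamma)$, so $W(\gamma)\geq d_{xy}$. It follows
  that $\epsilon^{-d_{xy}}P_*(\epsilon)_{xy}\to h_{xy}$. Since weights are
  nonnegative, $d_{xy}$ is attained by a sequence of distinct classes.
  Lemma~\ref{lem:lift} with $A=J$ lifts this sequence to a path with
  $W(\gamma)=d_{xy}$ and $J_\gamma>0$. Hence $h_{xy}>0$.

  Now let $x$ and $y$ be arbitrary. Because $P_*(\epsilon)$ has rank one,
  \[
    P_*(\epsilon)_{xy}\,P_*(\epsilon)_{oo}
    =P_*(\epsilon)_{xo}\,P_*(\epsilon)_{oy}.
  \]
  The first case and $d_{oo}=0$ now give \eqref{eq:loading}.

  For the masses, take $y=x$ and sum over $\C$. If $\C\neq\C^*$, the two classes
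  do not communicate, so $d_{\C\C^*}+d_{\C^*\C}>0$ and the mass of $\C$ tends to
  zero. The masses add up to $\tr P_*(\epsilon)=1$.
\end{proof}

\subsection{The remainder and the crossover}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  The bound on the remainder adapts the usual argument that a semigroup is
  bounded if it contracts at one date. Choose $\delta>0$ so that all eigenvalues
  of $L$ outside $\{\lambda^*\}\cup\Sigma_\circ$ have real part below
  $s_\circ-\delta$, and put
  \[
    E_\epsilon(t):=\e^{-(s_\circ-\delta)t}\,\e^{tL(\epsilon)}
    \bigl(I-P_*(\epsilon)-P_\circ(\epsilon)\bigr).
  \]
  The last factor is a projection that commutes with $L(\epsilon)$, so
  $E_\epsilon(t+u)=E_\epsilon(t)E_\epsilon(u)$. By (F2), $E_0(t)\to0$ as
  $t\to\infty$. Fix $T>0$ with $\|E_0(T)\|<1$. By (F3), for all small $\epsilon$
  we have $\|E_\epsilon(T)\|\leq1$ and
  $\sup_{0\leq u\leq T}\|E_\epsilon(u)\|\leq M'$, with $M'$ independent of
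  $\epsilon$. Writing $t=nT+u$ shows that $\|E_\epsilon(t)\|\leq M'$ for all
  $t\geq0$. Since $R_{\epsilon,t}=\e^{(s_\circ-\delta)t}(E_\epsilon(t)g)(x)$,
  this proves \eqref{eq:uniform}.

  By (F3), $\lambda^*(\epsilon)$ is a smooth function of the matrix
  $L(\epsilon)$, and $b_t(\epsilon)$ is a smooth function of $t$ and that matrix.
  This gives the two estimates of order $r(\epsilon)$. Formula \eqref{eq:b} is
  (F2). If $\lambda_\K<s_\circ$, then $\Sigma_\circ$ is disjoint from
  $\sigma(L_\K)$, and every coefficient in \eqref{eq:b} vanishes by
  \eqref{eq:coef}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
  For small $\epsilon>0$, the eigenvalue $\lambda^*(\epsilon)$ is simple and
  $a_*(\epsilon)>0$. By (F1) and (F2),
  $y_t(\epsilon)\to-\lambda^*(\epsilon)$ as $t\to\infty$, which gives the first
  limit. For fixed $t>0$, we have $q_t(\epsilon)\to q_t(0)>0$, and
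  Theorem~\ref{thm:corridor} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossover}]
  Since $\lambda_\K$ is simple, only one class has this rate, so $\nu=1$. By
  \eqref{eq:coef} and \eqref{eq:corridor},
  $b_\circ(0)=c_{\lambda_\K,0}=c_x(g)>0$. By (F3), $\lambda_\circ(\epsilon)$ is
  real and simple, $b_\circ(\epsilon)\to b_\circ(0)$, and
  $\Delta(\epsilon)=\Delta+O(r(\epsilon))$. Therefore
  $b_t(\epsilon)=b_\circ(\epsilon)\e^{\lambda_\circ(\epsilon)t}$, and (i) is
  \eqref{eq:uniform}.

  For small $\epsilon>0$, the numbers $a_*(\epsilon)$, $b_\circ(\epsilon)$, and
  $\Delta(\epsilon)$ are positive. Define $t^c_\epsilon$ by the first equality in
  \eqref{eq:tc}. The ratio of the first term in \eqref{eq:two} to the second is
  then $\exp[\Delta(\epsilon)(t-t^c_\epsilon)]$, which equals one only at
  $t^c_\epsilon$. Substituting \eqref{eq:a} gives the second equality in
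  \eqref{eq:tc}. As $d>0$, it follows that $t^c_\epsilon\to\infty$. This proves
  (ii), and the last two claims of the theorem follow from
  $\Delta(\epsilon)=\Delta+O(r(\epsilon))$.

  For small $\epsilon$, we also have $b_\circ(\epsilon)\geq b_\circ(0)/2$ and
  $\lambda_\circ(\epsilon)\geq\lambda_\K-\delta/2$. The ratio of $R_{\epsilon,t}$
  to the second term in \eqref{eq:two} is thus $O(\e^{-\delta t/2})$, uniformly
  in $\epsilon$. The share in (iii) consequently equals
  \[
    \frac{\e^{\Delta(\epsilon)u}}
    {1+\e^{\Delta(\epsilon)u}+O\bigl(\e^{-\delta(t^c_\epsilon+u)/2}\bigr)}.
  \]
  Since $\Delta(\epsilon)\to\Delta$ and $t^c_\epsilon\to\infty$, it converges as
  claimed.
\end{proof}

\end{document}
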